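\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Discrete Borell and Brunn theorems]{Discrete complements of Lyapunov's inequality in every dimension, and Brunn's theorem for lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lattice versions of two dimensional principles of convexity theory, with the same exponents as in the continuum. The first is Borell's reversal of Lyapunov's inequality: $t^d\sum f^t$ is log-concave in $t$ when $f$ is monotone on $\N^d$ and $\log f$ is $M^\natural$-concave. It follows from the fact that independent, identically distributed geometric coordinates uniquely maximize varentropy among monotone Lorentzian distributions of given entropy. Sharp R\'enyi entropy comparisons and concentration of information at the scale $\sqrt d$ are consequences. We also find the sharp varentropy bound under coordinate symmetry, and show that without monotonicity the varentropy of a Lorentzian distribution can be of order $d^2$. The second principle is Brunn's theorem, and it needs no monotonicity: the $d$-th root of the number of lattice points in the $d$-dimensional coordinate sections of an integral generalized permutohedron is concave.
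\end{abstract}

\maketitle

\section{Introduction}

Our first result reverses Lyapunov's inequality on $\N^d$, where $\N=\{0,1,2,\dots\}$. It involves two standard multivariate forms of discrete log-concavity, recalled in Section \ref{sec:def}. These are $M^\natural$-log-concavity, which is the exchange property of polymatroids and gross substitutes, and the weaker Lorentzian condition. For monotone sequences both reduce to ordinary log-concavity.

\begin{thm}\label{thm:borell}
If $f$ is a summable, monotone, $M^\natural$-log-concave function on $\N^d$, then
\[
t\mapsto \log\Big(t^d\sum_{x\in\N^d} f(x)^t\Big)
\]
is strictly concave on $(0,\infty)$. If $f$ is summable, monotone and Lorentzian, the same holds on $(0,1]$. The exponent $d$ cannot be lowered.
\end{thm}

Behind it is an exact extremal statement about the entropy $H$ and the varentropy $V$.

\begin{thm}\label{thm:var}
Let $X$ be a monotone Lorentzian random vector in $\N^d$, and let $Z$ have $d$ i.i.d.\ geometric coordinates, with $H(Z)=H(X)$. Then
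\[
V(X)\le V(Z)<d,
\]
and $V(X)=V(Z)$ only if $X$ and $Z$ have the same law.
\end{thm}

In $\R^d$, Theorem \ref{thm:borell} corresponds to a theorem of Borell \cite{Bor}. The resulting concentration of information was discovered by Bobkov and Madiman \cite{BM}, and the sharp bound $V\le d$ is due to Nguyen \cite{Ngu} and to Wang, see \cite{FMW}. On the lattice, the case $d=1$ of both inequalities is the work of Melbourne and Palafox-Castillo \cite{MP}, who thereby proved a conjecture of Havrilla--Tkocz and Melbourne--Tkocz \cite{MT}. Their argument counts crossings with a geometric sequence and is specific to one dimension. We know of no earlier version for dependent coordinates that is linear in $d$. Such a bound is what makes the information content concentrate, since its fluctuations are then of order at most $\sqrt d$ while its mean is typically of order $d$.

In the continuum these results rest on Brunn's theorem: the volume of parallel $d$-dimensional sections of a convex body is $1/d$-concave. For lattice points this is false in general. Our third result shows that it holds exactly for the coordinate sections of $M$-convex sets, which are the sets of lattice points of integral generalized permutohedra.

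\begin{thm}\label{thm:brunn}
Let $d\ge1$, let $J\subset\Z\times\Z^{d+1}$ be a finite $M$-convex set, and let $m_k=\#\{x:(k,x)\in J\}$. Then for every $k\in\Z$,
\begin{equation}\label{eq:brunn}
m_k^2-m_{k-1}m_{k+1}\ \ge\ \frac1d\,(m_{k-1}-m_k)(m_k-m_{k+1}).
\end{equation}
In particular $k\mapsto m_k^{1/d}$ is concave on its support.
\end{thm}

The coordinate sum is constant on $J$, so its sections lie in affine spaces of dimension $d$. Equality holds in \eqref{eq:brunn} for simplices, where $m_k=\binom{N-k+d}{d}$ and $1\le k\le N$. Log-concavity of $(m_k)$ follows from the theory of Lorentzian polynomials \cite{BH,BLP}, and Chan and Pak \cite{CP} refined a related inequality for factorially weighted counts. The point of Theorem \ref{thm:brunn} is the sharp dimensional term.

The proofs use a discrete $L^2$ method. We solve a Poisson equation on the lattice and obtain an identity with two non-negative terms, a curvature and a squared Hessian. The dimension enters through the Hessian. This is the scheme of Nguyen \cite{Ngu} in $\R^d$. Keeping only the diagonal of the Hessian and working along coordinate lines is an idea from Klartag's work on unconditional bodies \cite{Kla}. Discrete Bochner identities go back to Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. Closest to ours is that of Chen and Wang \cite{CW}, who derive Poincar\'e and Brascamp--Lieb inequalities for ultra-log-concave measures on $\N^d$ from the curvature term. In our setting the curvature vanishes at the extremizers, so the estimate must come from the Hessian. The new step for Theorem \ref{thm:var} is an exact estimate of that term through hazard rates. For Theorem \ref{thm:brunn} we localize to rank two, as in \cite{ALOV,BH}, and the new step is a trace identity for the local Hessians together with an exact count of their ranks.

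These results belong to the search for a discrete Brunn--Minkowski theory. Inequalities valid for general lattice sets either change the form of the classical statement \cite{GG} or enlarge the sets by a cube \cite{IYZ}, and the entropy inequalities of \cite{FGR} on $\Z^d$ are asymptotic as the entropy grows. Under an exchange axiom we find that no correction is required.

The paper is organized as follows. Section \ref{sec:app} contains definitions and applications. Theorems \ref{thm:borell} and \ref{thm:var} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:brunn} in Section \ref{sec:brunn}. Section \ref{sec:ext} gives counterexamples to several strengthenings, and Section \ref{sec:sym} treats symmetric variables. Appendix \ref{sec:appendix} collects elementary facts about Lorentzian functions.

\section{Applications}\label{sec:app}

\subsection{Definitions}\label{sec:def}
Functions $f:\N^d\to[0,\infty)$ are assumed not identically zero, and $e_i$ denotes a standard basis vector. We call $f$ \emph{monotone} if $f(x+e_i)\le f(x)$ for all $x$ and $i$. A random vector has a property when its mass function does.

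\begin{defn}
A function $f$ is $M^\natural$-log-concave if, whenever $x,y\in\N^d$ and $x_i>y_i$,
\[
f(x)f(y)\le\max\Big\{f(x-e_i)f(y+e_i),\ \max_{j:\,x_j<y_j}f(x-e_i+e_j)f(y+e_i-e_j)\Big\}.
\]
A non-empty set $J$ of lattice points is $M$-convex if, whenever $x,y\in J$ and $x_i>y_i$, there is $j$ with $x_j<y_j$ such that $x-e_i+e_j$ and $y+e_i-e_j$ belong to $J$.
\end{defn}

These are the basic notions of discrete convex analysis \cite{Mur}. Examples of $M^\natural$-log-concave functions include the law of independent log-concave variables conditioned to lie in a polymatroid, and products $\prod_S p_S(\sum_{i\in S}x_i)$ of log-concave sequences $p_S$ over a laminar family of sets $S$. The exponential of a gross substitutes valuation is another. Taking $y=0$ shows that such an $f$ is monotone as soon as $f(0)>0$ and $f(e_i)\le f(0)$ for all $i$.

\begin{defn}
A function $f$ is Lorentzian if its support is downward closed and, for every $x$ in the support, the matrix
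\[
K_f(x)=\big[f(x+e_i)f(x+e_j)-f(x)f(x+e_i+e_j)\big]_{i,j=1}^d
\]
is positive semidefinite.
\end{defn}

This is the local condition satisfied by the normalized coefficients of a Lorentzian polynomial \cite{BH}. In \cite{CW} it is imposed on $x!f(x)$, a requirement that excludes geometric laws. Monotone $M^\natural$-log-concave functions are Lorentzian by Lemma \ref{lem:class}. So are determinantal weights $f(\one_S)=\det L_S$ on $\{0,1\}^d$ with $L$ real and positive semidefinite, because the non-zero part of $K_f/f^2$ is the entrywise square of a Schur complement of $L$. These are monotone when all $L_{ii}\le1$.

For $X$ with mass function $f$ we write $I=-\log f$ and
\[
H(X)=\E I(X),\qquad V(X)=\Var I(X),\qquad H_p(X)=\frac{\log\sum f^p}{1-p},
\]
with $H_1=H$. Put $\Lambda(t)=\log\sum f^t$, and let $X^{(t)}$ have mass function proportional to $f^t$. Then
\begin{equation}\label{eq:escort}
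H(X^{(t)})=\Lambda(t)-t\Lambda'(t),\qquad V(X^{(t)})=t^2\Lambda''(t).
\end{equation}
For monotone Lorentzian $X$ all these sums converge and may be differentiated termwise, by Lemma \ref{lem:trunc}.

The geometric law with parameter $\theta\in(0,\infty]$ is $(1-e^{-\theta})e^{-\theta k}$ on $\N$, where $\theta=\infty$ means the point mass at $0$. Set
\[
A(\theta)=\frac{\theta}{e^\theta-1},\qquad \eta(\theta)=A(\theta)-\log(1-e^{-\theta}),\qquad B(\theta)=e^\theta A(\theta)^2=\frac{(\theta/2)^2}{\sinh^2(\theta/2)},
\]
all equal to $0$ at $\theta=\infty$. The geometric law has entropy $\eta(\theta)$ and varentropy $B(\theta)$. The function $B$ decreases from $B(0+)=1$, and $\eta'(\theta)=-B(\theta)/\theta$.

\subsection{R\'enyi entropy comparisons}

\begin{thm}
Let $X$ be monotone and $M^\natural$-log-concave on $\N^d$, and let $p,q\in(0,\infty)$.
\begin{enumerate}
\item If $q<p$, then
\[
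H_q(X)-H_p(X)<d\Big(\frac{\log q}{q-1}-\frac{\log p}{p-1}\Big),
\]
where $\frac{\log t}{t-1}$ is read as $1$ at $t=1$. The constant is optimal.
\item Let $Z$ have $d$ i.i.d.\ geometric coordinates, with $H_p(Z)=H_p(X)$. Then $H_q(X)\ge H_q(Z)$ for $q\ge p$, and $H_q(X)\le H_q(Z)$ for $q\le p$.
\end{enumerate}
\end{thm}

\begin{proof}
The strictly concave function $\Lambda(t)+d\log t$ vanishes at $1$. Its difference quotient at $1$, namely $d\frac{\log t}{t-1}-H_t(X)$, is therefore strictly decreasing. This is (1). Geometric coordinates with $\theta\to0$ show optimality.

For (2) we may assume that $X$ is not a point mass. Define $\theta(t)$ by $H(X^{(t)})=d\,\eta(\theta(t))$. Differentiating, and applying \eqref{eq:escort} and Theorem \ref{thm:var} to $X^{(t)}$, gives
\[
d\,B(\theta(t))\frac{\theta'(t)}{\theta(t)}=\frac{V(X^{(t)})}t\le\frac{d\,B(\theta(t))}t.
\]
Thus $\theta(t)/t$ is non-increasing. If $Z$ has parameter $\theta_0$, then $Z^{(t)}$ has parameter $t\theta_0$. So $\Delta(t)=H(X^{(t)})-H(Z^{(t)})$ has the sign of the non-decreasing function $\theta_0-\theta(t)/t$.

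By \eqref{eq:escort}, $\Psi(t)=\frac{t-1}t(H_t(X)-H_t(Z))$ has derivative $\Delta(t)/t^2$, and it vanishes at $1$ and $p$. Hence $\Delta$ has a zero $t_0$ between $1$ and $p$, by Rolle's theorem if $p\ne1$ and by hypothesis if $p=1$. Then $\Psi$ is non-increasing before $t_0$ and non-decreasing after it. It follows that $\Psi\le0$ between $1$ and $p$ and $\Psi\ge0$ elsewhere. This is the claim for $q\neq1$, and $q=1$ follows by continuity.
\end{proof}

\subsection{Concentration of information content}

\begin{thm}\label{thm:conc}
If $X$ is monotone and Lorentzian on $\N^d$, then for $s>0$,
\[
\Pp\big(I(X)\ge H(X)+s\big)\le\Big(1+\frac sd\Big)^de^{-s},\qquad
\Pp\big(I(X)\le H(X)-s\big)\le2e^{-s/\sqrt d}.
\]
If $X$ is also $M^\natural$-log-concave and $s<d$, the second probability is at most $(1-s/d)^de^{s}$.
\end{thm}

For $M^\natural$-log-concave vectors these are exactly the bounds of \cite{FMW} for log-concave densities on $\R^d$.

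\begin{proof}
We first argue as in \cite{FMW}. On the interval of concavity in Theorem \ref{thm:borell}, the tangent line at $t=1$ gives
\[
\log\E e^{(1-t)(I(X)-H(X))}=\Lambda(t)+(t-1)H(X)\le d(t-1-\log t).
\]
Markov's inequality with $t=(1+s/d)^{-1}$ gives the first bound, and with $t=(1-s/d)^{-1}$ the last.

For the remaining bound we use the iteration of Aida and Stroock \cite{AS}. Let $\psi(\lambda)=\E e^{-\lambda(I(X)-H(X))}$. It suffices to show $\psi(d^{-1/2})\le2$, and by Lemma \ref{lem:trunc} we may assume finite support. For $\lambda>0$, monotonicity and the mean value theorem show that Proposition \ref{prop:main} applies to $F=f^{\lambda/2}$ with $G=\frac\lambda2f^{\lambda/2}$. As $B\le1$, it gives
\[
(1-d\lambda^2/4)\,\psi(\lambda)\le\psi(\lambda/2)^2.
\]
Since $\psi(0)=1$ and $\psi'(0)=0$, we have $\psi(2^{-k}\lambda)^{2^k}\to1$. Iterating,
\[
\log\psi(d^{-1/2})\le-\sum_{k\ge0}2^k\log(1-4^{-k-1})\le\frac43\sum_{k\ge0}2^k4^{-k-1}=\frac23<\log2.\qedhere
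\]
\end{proof}

\subsection{A Lyapunov reversal without monotonicity}
Borell's theorem \cite{Bor} has a second form: for $g\ge0$ concave on a $d$-dimensional convex body, $\binom{d+p}{d}\int g^p$ is log-concave in $p\ge0$. The statement obtained by replacing the integral with a sum is false already for $d=1$ \cite[Section 4]{MP}. For a coordinate function on an $M$-convex set, Theorem \ref{thm:brunn} gives a sharp substitute in which powers become rising factorials.

\begin{thm}
Let $(X_0,\dots,X_d)$ be uniform on a finite $M$-convex set $J\subset\N\times\Z^d$, and put $S_p=\E\binom{X_0+p}{p}$. Then
\[
p\mapsto(d+p+1)\Big(\frac{S_{p+1}}{S_p}-1\Big)
\]
is non-increasing on $\N$. It is constant when $J=\{x\in\N^{d+1}:\sum x_i=N\}$.
\end{thm}

When the convex hull of $J$ is dilated, $S_p$ is asymptotic to $\E X_0^p/p!$ and the statement becomes Borell's inequality at integer $p$.

\begin{proof}
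Write $|w|=\sum w_i$ and let $J'=\{(w,x)\in\N^{p+4}\times\Z^d:(|w|,x)\in J\}$. This set is $M$-convex. Indeed, given $(w,x),(w',x')\in J'$, an index with $w_i>w_i'$ can be exchanged with any index having $w_j<w_j'$. In all other cases we use the exchange in $J$. If it calls for the coordinate $0$, then $|w|<|w'|$ and we choose any $j$ with $w_j<w_j'$.

Apply Theorem \ref{thm:brunn} to $J'$, with $D=d+p+2$ in place of $d$. We have $m_k/\#J=\E\big[\binom{X_0-k+p+2}{p+2}\one_{X_0\ge k}\big]$ for $k\ge0$. By Pascal's rule, $m_0$, $m_0-m_1$ and $m_1-m_2$ are $\#J$ times $S_{p+2}$, $S_{p+1}$ and $S_{p+1}-S_p$. So \eqref{eq:brunn} at $k=1$ reads
\[
D(S_{p+1}^2-S_pS_{p+2})\ge S_{p+1}(S_{p+1}-S_p).
\]
Dividing by $S_pS_{p+1}$ gives the claim. For the simplex, $S_p$ is proportional to $\binom{N+d+p}{N}$ and the sequence equals $N$.
\end{proof}

\section{Proof of Theorems \ref{thm:borell} and \ref{thm:var}}\label{sec:proof}

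Write $\nabla_iF(x)=F(x)-F(x-e_i)$. Let $f$ be a mass function with finite, downward closed support $D\subset\N^d$. For $F:D\to\R$ and $x\in D$ with $x_i\ge1$, put
\[
T_iF(x)=\sum_{j\ge0:\ x+je_i\in D}f(x+je_i)\,\nabla_iF(x+je_i).
\]
The following Bochner formula reduces variance bounds to estimates on coordinate lines.

\begin{lem}\label{lem:bochner}
Let $X\sim f$ be as above. For every $F:D\to\R$ there are functions $W_1,\dots,W_d$ on $\Z^d$, with $W_i$ vanishing outside $\{x\in D:x_i\ge1\}$, such that
\begin{align}
\Var F(X)&=\sum_i\sum_{x\in D:\,x_i\ge1}T_iF(x)\,\nabla_iW_i(x),\label{eq:dual}\\
\Var F(X)&\ge\sum_i\sum_{x\in D}f(x)\big(\nabla_iW_i(x)\big)^2+\sum_{x\in D}\frac{\langle K_f(x)w(x),w(x)\rangle}{f(x)},\label{eq:bochner}
\end{align}
where $w(x)=(W_i(x+e_i))_{i=1}^d$.
\end{lem}

\begin{proof}
We may assume $\E F(X)=0$. Given $u:D\to\R$, let $W_i=\nabla_iu$ on $\{x\in D:x_i\ge1\}$ and $W_i=0$ elsewhere. On $D$ define
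\[
a(x)=\sum_iW_i(x),\qquad b(x)=\sum_if(x+e_i)W_i(x+e_i),\qquad Lu=a-\frac bf.
\]
Summation by parts gives, for every $\varphi:D\to\R$,
\begin{equation}\label{eq:parts}
\sum_Df\varphi\,Lu=\sum_i\sum_{x\in D:\,x_i\ge1}f(x)\,\nabla_i\varphi(x)\,W_i(x).
\end{equation}
So $L$ is self-adjoint on $L^2(f)$. Its kernel consists of the constants, as $D$ is connected. We can therefore choose $u$ with $Lu=F$. Taking $\varphi=F$ in \eqref{eq:parts} and substituting $W_i(x)=\sum_{j=0}^{x_i-1}\nabla_iW_i(x-je_i)$ yields \eqref{eq:dual}.

Next, $\Var F(X)=\sum_D(fa^2-2ab+b^2/f)$. Let $R$ be the last sum in \eqref{eq:bochner}. Shifting the summation variable,
\begin{align*}
\sum_Dab&=\sum_{z\in D}f(z)\sum_{i,j}W_i(z-e_j)W_j(z),\\
\sum_D\frac{b^2}f&=R+\sum_{z\in D}f(z)\sum_{i,j}W_i(z-e_j)W_j(z-e_i).
\end{align*}
There are no boundary terms, because $W_i(z-e_j)=0$ unless $z-e_i-e_j\in\N^d$. Hence
\[
\Var F(X)=R+\sum_{z\in D}f(z)\sum_{i,j}\nabla_jW_i(z)\,\nabla_iW_j(z).
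\]
Consider a term with $i\ne j$. If $z_i=0$ or $z_j=0$ it vanishes. Otherwise both factors equal $\nabla_i\nabla_ju(z)$. Dropping these non-negative terms gives \eqref{eq:bochner}.
\end{proof}

On a line, we compare a sequence at each point with the geometric law having the same hazard rate there.

\begin{lem}\label{lem:line}
Let $(g_k)_{k\ge0}$ be summable, non-increasing and log-concave, with $g_0>0$. Put
\[
M_k=\sum_{j\ge k}g_j,\qquad T_{k+1}=\sum_{j>k:\ g_j>0}g_j\log\frac{g_{j-1}}{g_j},
\]
and for $g_k>0$ let $c_k=\log(M_k/M_{k+1})\in(0,\infty]$. On the support of $g$ the following hold.
\begin{enumerate}
\item $g_{k+1}\ge e^{-c_k}g_k$, and $c_k$ is non-decreasing.
\item $0\le T_{k+1}\le A(c_k)g_k$. If $g_{k+1}>0$, then $T_{k+1}^2/g_{k+1}\le B(c_k)g_k$.
\item $\sum_kg_k\,\eta(c_k)=\sum_kg_k\log(M_0/g_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing $g_kg_{j+1}\le g_{k+1}g_j$ over $j\ge k$ gives $g_kM_{k+1}\le g_{k+1}M_k$. This proves (1), since $1-e^{-c_k}=g_k/M_k$.

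Monotonicity gives $T_{k+1}\ge0$, with equality if $g_{k+1}=0$. If $g_{k+1}>0$, Jensen's inequality for the logarithm gives
\[
T_{k+1}\le M_{k+1}\log\frac{M_k}{M_{k+1}}=A(c_k)g_k.
\]
Together with (1) and $B(\theta)=e^\theta A(\theta)^2$, this proves (2).

Finally, $g_k\eta(c_k)=M_k\log M_k-M_{k+1}\log M_{k+1}-g_k\log g_k$, and summing gives (3).
\end{proof}

For a monotone Lorentzian mass function $f$ and $x$ in its support, define
\[
\theta_i(x)=\log\frac{\sum_{j\ge0}f(x+je_i)}{\sum_{j\ge1}f(x+je_i)}\in(0,\infty].
\]
The diagonal of $K_f$ is non-negative, so $f$ is log-concave on coordinate lines. Thus Lemma \ref{lem:line} applies on each line that meets the support, and $\theta_i(x)$ is the corresponding $c_k$.

\begin{prop}\label{prop:main}
Let $X\sim f$ be monotone and Lorentzian with finite support $D$. Suppose $F:D\to\R$ and $G:D\to[0,\infty)$ satisfy
\[
|\nabla_iF(x+je_i)|\le G(x)\,\nabla_iI(x+je_i)
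\]
whenever $j\ge1$ and $x,x+je_i\in D$. Then
\[
\Var F(X)\le\sum_{i=1}^d\E\big[G(X)^2B(\theta_i(X))\big].
\]
\end{prop}

\begin{proof}
The last sum in \eqref{eq:bochner} is non-negative. So \eqref{eq:dual}, the Cauchy--Schwarz inequality and \eqref{eq:bochner} give
\[
\Var F(X)\le\sum_i\ \sum_{x\in D:\ x+e_i\in D}\frac{T_iF(x+e_i)^2}{f(x+e_i)}.
\]
By hypothesis $|T_iF(x+e_i)|\le G(x)\,T_iI(x+e_i)$. By Lemma \ref{lem:line}(2), each summand is then at most $f(x)G(x)^2B(\theta_i(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
The function $\eta$ is a decreasing bijection from $(0,\infty]$ to $[0,\infty)$. Let $v=B\circ\eta^{-1}$, so that $V(Z)=d\,v(H(X)/d)<d$. We have
\[
v'(\eta(\theta))=-\frac{\theta B'(\theta)}{B(\theta)}=\theta\coth\frac\theta2-2,
\]
which is positive and strictly increasing in $\theta$. Hence $v$ is increasing and strictly concave.

For finite support, Proposition \ref{prop:main} with $F=I$ and $G=1$ gives
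\[
V(X)\le\sum_i\E B(\theta_i(X))=\sum_i\E\, v\big(\eta(\theta_i(X))\big).
\]
This extends to general support by Lemma \ref{lem:trunc} and dominated convergence, since the $\theta_i$ of the truncations converge pointwise and $B$ is bounded and continuous on $(0,\infty]$.

Summing Lemma \ref{lem:line}(3) over the lines in direction $e_i$ shows that $\E\,\eta(\theta_i(X))$ is the conditional entropy $H(X_i\mid X_j,\,j\ne i)$. By the chain rule these $d$ conditional entropies sum to at most $H(X)$. Jensen's inequality now gives
\[
V(X)\le d\,v\Big(\frac1d\sum_i\E\,\eta(\theta_i(X))\Big)\le d\,v\Big(\frac{H(X)}d\Big)=V(Z).
\]
If equality holds, strict concavity forces $\theta_i(x)$ to equal one constant $\theta$ for all $i$ and all $x$ in the support. Then $f(x+e_i)=e^{-\theta}f(x)$ for all $x$ and $i$. So $X$ has i.i.d.\ geometric coordinates, and the parameter is determined by the entropy.
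\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borell}]
Rescaling $f$ adds a linear function of $t$, so let $f$ be the mass function of $X$. Positive powers of an $M^\natural$-log-concave function are $M^\natural$-log-concave. By Lemma \ref{lem:class}, $X^{(t)}$ is thus monotone and Lorentzian for all $t$ in the stated ranges. By \eqref{eq:escort} and Theorem \ref{thm:var},
\[
\big(\Lambda(t)+d\log t\big)''=\frac{V(X^{(t)})-d}{t^2}<0.
\]
For i.i.d.\ geometric coordinates $V(X^{(t)})=d\,B(t\theta)\to d$ as $t\to0$, so no smaller exponent works.
\end{proof}

\section{Proof of Theorem \ref{thm:brunn}}\label{sec:brunn}

Put $n=d+1$, index the coordinates by $0,\dots,n$, and let $J_k=\{x\in\Z^n:(k,x)\in J\}$. The exchange axiom shows that $(m_k)$ has no internal zeros. So \eqref{eq:brunn} is trivial if $m_k=0$, and it is also trivial if $m_{k-1}=m_{k+1}=0$. After translating $J$, and replacing it by $-J$ if necessary, we may assume that $k=1$ and $m_0,m_1>0$.

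\subsection*{A Poisson equation}
Let $\Sigma=\{x-e_i:x\in J_0,\ 1\le i\le n\}$. Form a bipartite graph on $J_0\cup\Sigma$ by joining each $x\in J_0$ to all the points $x-e_i$. Exchanges within $J_0$ show that this graph is connected. Exchanging a point of $J_1$ with a point of $J_0$ at the coordinate $0$ shows that $J_1\subset\Sigma$.

The function equal to $m_1/m_0$ on $J_0$ and to $-\one_{J_1}$ on $\Sigma$ has sum zero, so it lies in the range of the graph Laplacian. That is, some $u:J_0\cup\Sigma\to\R$ satisfies
\begin{align}
\sum_{i=1}^n\big(u(x)-u(x-e_i)\big)&=\frac{m_1}{m_0}&&(x\in J_0),\label{eq:flow1}\\
\sum_{i:\ z+e_i\in J_0}\big(u(z+e_i)-u(z)\big)&=\one_{J_1}(z)&&(z\in\Sigma).\label{eq:flow2}
\end{align}

\subsection*{The local structure}
For $y\in\Z^n$ and $0\le i,j\le n$ let
\[
h_{ij}=\one_J\big((0,y)+e_i+e_j\big),\qquad N=\{i:h_{ij}=1\text{ for some }j\},\qquad N'=N\setminus\{0\}.
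\]
We suppress the dependence on $y$, and consider only the finitely many $y$ with $N\ne\emptyset$. For these $N'\ne\emptyset$ as well: if $h_{00}=1$ then $y\in J_2$, and an exchange with a point of $J_1$ gives $j\ge1$ with $h_{0j}=1$. Also $y+e_j\in\Sigma$ for every $j\in N'$, because $J_1\subset\Sigma$.

The next lemma is the familiar description of polymatroids of rank two.

\begin{lem}\label{lem:blocks}
There are disjoint non-empty subsets of $N$, called blocks, such that for $i,j\in N$ we have $h_{ij}=0$ if and only if $i$ and $j$ lie in the same block. In particular, $i\in N$ lies in no block exactly when $h_{ii}=1$.
\end{lem}

\begin{proof}
It suffices to show that the symmetric relation $h_{ij}=0$ is transitive on $N$. Suppose $h_{ik}=h_{jk}=0$ and $h_{ij}=1$ with $k\in N$. Choose $l$ with $h_{kl}=1$, so that $l\notin\{i,j\}$. Exchanging $(0,y)+e_k+e_l$ with $(0,y)+e_i+e_j$ at the coordinate $l$ gives $h_{ki}=1$ or $h_{kj}=1$, a contradiction.
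\end{proof}

For $i,j\in N'$ put $W_{ij}=u(y+e_i+e_j)-u(y+e_j)$ if $h_{ij}=1$, and $W_{ij}=0$ otherwise. Define
\[
Q(y)=\sum_{i,j\in N'}W_{ij}W_{ji}-h_{00},\qquad\tau(y)=\sum_{i\in N'}W_{ii}-h_{00},\qquad r(y)=\sum_{j=1}^nh_{0j}-h_{00}.
\]
These will play the roles of the squared norm, the trace and the rank of a Hessian. Their sums do not depend on $u$.

\begin{lem}\label{lem:sums}
We have
\[
\sum_yQ(y)=\frac{m_1^2}{m_0}-m_2,\qquad\sum_{y:\,0\in N}\tau(y)=m_1-m_2,\qquad\sum_{y:\,0\in N}r(y)=nm_1-m_2.
\]
\end{lem}

\begin{proof}
In each sum the terms $-h_{00}$ contribute $-m_2$. Substituting $x=y+e_i+e_j$ and using \eqref{eq:flow1},
\[
\sum_y\sum_{i,j\in N'}W_{ij}W_{ji}=\sum_{x\in J_0}\Big(\sum_{i=1}^n\big(u(x)-u(x-e_i)\big)\Big)^2=\frac{m_1^2}{m_0}.
\]
By Lemma \ref{lem:blocks}, for $i\ge1$ the conditions $0\in N$ and $h_{ii}=1$ hold together if and only if $h_{0i}=h_{ii}=1$. With $z=y+e_i$, this says that $z\in J_1$ and $z+e_i\in J_0$, and then $W_{ii}=u(z+e_i)-u(z)$. By \eqref{eq:flow2} these terms sum to $m_1$. Finally, each $j\ge1$ has $h_{0j}=1$ for exactly $m_1$ points $y$.
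\end{proof}

\begin{lem}\label{lem:local}
For every $y$ we have $Q(y)\ge0$. If $0\in N$, then $r(y)\ge0$ and $\tau(y)^2\le r(y)Q(y)$.
\end{lem}

\begin{proof}
Define $v\in\R^N$ by $v_j=u(y+e_j)-\gamma$ for $j\in N'$, and $v_0=-1$ if $0\in N$. Choose $\gamma$ so that $\sum_{i\in N}v_i=0$, and write $v(C)=\sum_{i\in C}v_i$. Define a matrix $M$ indexed by $N'$ by
\[
M_{ij}=\begin{cases}W_{ij}-v_i&\text{if }h_{ij}=1,\\[2pt] -v(C)/\#(C\setminus\{0\})&\text{if $i,j$ lie in the block }C.\end{cases}
\]
It is symmetric, since in the first case $M_{ij}=u(y+e_i+e_j)-u(y+e_i)-u(y+e_j)+\gamma$.

For $j\in N'$, equation \eqref{eq:flow2} at $y+e_j$ says $\sum_{i\in N'}W_{ij}=h_{0j}$. Therefore
\begin{equation}\label{eq:rows}
\sum_{i\in N'}h_{ij}M_{ij}=h_{0j}-\sum_{i\in N'}h_{ij}v_i=-\sum_{i\in N}h_{ij}v_i.
\end{equation}
The right side is $v(C)$ if $j$ lies in a block $C$, and $0$ otherwise. In both cases the $j$-th column of $M$ sums to zero, so $M\one=0$.

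Let $\varepsilon=1$ if $\{0\}$ is a block and $\varepsilon=0$ otherwise, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. When $h_{ij}=1$ we have $W_{ij}W_{ji}=(M_{ij}+v_i)(M_{ij}+v_j)$. Expanding and using \eqref{eq:rows},
\begin{align*}
Q(y)&=\sum_{i,j\in N'}h_{ij}M_{ij}^2+2\sum_{j\in N'}h_{0j}v_j-\sum_{i,j\in N'}h_{ij}v_iv_j-h_{00}\\
&=\sum_{i,j\in N'}h_{ij}M_{ij}^2-\sum_{i,j\in N}h_{ij}v_iv_j\\
&=\sum_{i,j\in N'}h_{ij}M_{ij}^2+\sum_Cv(C)^2=\|M\|^2+\varepsilon,
\end{align*}
where $C$ runs over the blocks and the third equality uses $v(N)=0$. In particular $Q(y)\ge0$. In the same way,
\[
\tau(y)=\sum_{i\in N'}h_{ii}M_{ii}+\sum_{i\in N}h_{ii}v_i=\sum_{i\in N'}h_{ii}M_{ii}-\sum_Cv(C)=\tr M+\varepsilon.
\]

Now let $0\in N$. We use the inequality $(\tr S)^2\le\operatorname{rank}(S)\|S\|^2$ for symmetric $S$, in three cases.

If $0$ lies in no block, then $\varepsilon=0$ and $r(y)=\#N'-1$. Since $M\one=0$, the rank of $M$ is at most $r(y)$, and we are done.

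If $\{0\}$ is a block, then $\varepsilon=1$ and $r(y)=\#N'$. So $\tau(y)$ is the sum of $1$ and at most $r(y)-1$ non-zero eigenvalues of $M$, while $Q(y)$ is the sum of the squares of the same numbers. The Cauchy--Schwarz inequality applies.

If $0$ lies in a block $C\ne\{0\}$, then $\varepsilon=0$ and $r(y)=\#(N'\setminus C)$. Let $P$ be the orthogonal projection of $\R^{N'}$ onto the vectors that are constant on $C\setminus\{0\}$. Its range has dimension $r(y)+1$ and contains $\one$, so $PMP$ has rank at most $r(y)$. Since $M$ is constant on $(C\setminus\{0\})^2$, we have $\tr PMP=\tr M$. As $\|PMP\|\le\|M\|$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brunn}]
Lemmas \ref{lem:sums} and \ref{lem:local}, with the Cauchy--Schwarz inequality, give
\[
(m_1-m_2)^2\le(nm_1-m_2)\Big(\frac{m_1^2}{m_0}-m_2\Big).
\]
Expand, cancel $m_2^2$ and multiply by $m_0/m_1$. The result is
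\begin{equation}\label{eq:brunn2}
m_0m_1+m_1m_2+(d-1)m_0m_2\le(d+1)m_1^2,
\end{equation}
which is a rearrangement of \eqref{eq:brunn}.

For the last assertion let $a=(m_0/m_1)^{1/d}$ and $b=(m_2/m_1)^{1/d}$. Then \eqref{eq:brunn2} reads $a^d+b^d+(d-1)(ab)^d\le d+1$. On the other hand, for $|s|\le1$,
\[
(1+s)^d+(1-s)^d+(d-1)(1-s^2)^d\ge2+d(d-1)s^2+(d-1)(1-ds^2)=d+1.
\]
The expression $a^d+b^d+(d-1)(ab)^d$ increases strictly when $(a,b)$ is dilated, so $a+b\le2$.
\end{proof}

\section{Extensions}\label{sec:ext}

The exchange hypotheses cannot be replaced by convexity inherited from $\R^d$. Every positive function on $\{0,1\}^d$ is the restriction of a log-concave function supported on $[0,1]^d$. Put mass $\frac12$ at the origin and spread the rest evenly over the other vertices. This law is monotone, and its varentropy is $\frac14\log^2(2^d-1)$. Similarly, the cone over the hexagon $\operatorname{conv}\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$ has consecutive sections with $1$, $7$ and $19$ lattice points, and $2\sqrt7<1+\sqrt{19}$.

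Dropping monotonicity from Theorem \ref{thm:var} also changes the order of growth.

\begin{prop}
For every $d\ge2$ there is a finitely supported Lorentzian $X$ in $\N^d$ with $V(X)>\frac{\pi^2}{24}(d-1)^2$.
\end{prop}

\begin{proof}
For $\lambda\in(0,1)$, let $Y$ have the mass function
\[
p(a)=(1-\lambda)\Big(\frac\lambda d\Big)^{k}\frac{k!}{a_1!\cdots a_d!},\qquad a\in\N^d,\quad k=\sum_ia_i.
\]
So $Y$ is multinomial with a geometric number $\nu$ of trials. Let $f_N(x)$ be proportional to $p(N\one-x)$ on $\{0,\dots,N\}^d$ and zero elsewhere. With $a=N\one-x$ and $k\ge2$,
\[
K_{f_N}(x)=\frac{(d/\lambda)^2f_N(x)^2}{k(k-1)}\Big[a_i\delta_{ij}-\frac{a_ia_j}k\Big]_{i,j},
\]
which is positive semidefinite by the Cauchy--Schwarz inequality. For $k\le1$ all $f_N(x+e_i+e_j)$ vanish, and $K_{f_N}(x)$ is again positive semidefinite. Thus $f_N$ is Lorentzian. Its varentropy tends to $V(Y)$ as $N\to\infty$.

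By Stirling's formula, the entropy of $Y$ given $\nu=k$ is $\frac{d-1}2\log k+C_d+o(1)$ as $k\to\infty$. As $\lambda\to1$, the variable $\nu\log(1/\lambda)$ converges in law to a standard exponential $\xi$. Hence $\E[-\log p(Y)\mid\nu]$, after subtraction of a constant depending on $\lambda$, converges in law to $\xi+\frac{d-1}2\log\xi$. Variance decreases under conditional expectation and is lower semicontinuous under convergence in law. Therefore
\[
\liminf_{\lambda\to1}V(Y)\ge\Var\Big(\xi+\frac{d-1}2\log\xi\Big)=d+\frac{\pi^2}{24}(d-1)^2.\qedhere
\]
\end{proof}

These examples are not $M^\natural$-log-concave, and we have not been able to settle the following.

\begin{ques}
Is $V(X)\le Cd$, with $C$ absolute, for all $M^\natural$-log-concave $X$ in $\N^d$?
\end{ques}

\section{Symmetric variables}\label{sec:sym}

The symmetric geometric law, proportional to $e^{-\theta|k|}$ on $\Z$, has varentropy $\theta^2\cosh\theta/\sinh^2\theta$. Let
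\[
\kappa=\sup_{\theta>0}\frac{\theta^2\cosh\theta}{\sinh^2\theta}\approx1.16923.
\]
It is shown in \cite{MP} that $\kappa$ is the largest varentropy of a symmetric log-concave variable on $\Z$. The same constant is sharp in every dimension.

\begin{thm}\label{thm:sym}
Let $X$ have the mass function $g(|x_1|,\dots,|x_d|)$ on $\Z^d$, where $g$ is monotone and Lorentzian. Then $V(X)\le\kappa d$. Symmetric geometric i.i.d.\ coordinates show that the constant is optimal.
\end{thm}

We need an inequality in two real variables.

\begin{lem}\label{lem:calc}
For $c\in(0,\infty]$ and finite $a\in[0,c]$,
\[
\Phi(a,c)\coloneqq\frac{(a+A(c))^2}{1+e^{-c}}+\frac{B(c)-\kappa}{1-e^{-c}}-\frac\kappa2e^a\le0.
\]
\end{lem}

\begin{proof}
First, $\kappa\le4/3$. Indeed, the Taylor coefficients of $\frac43\sinh^2\theta-\theta^2\cosh\theta$ beyond the fourth order are non-negative, so this function is at least $\theta^2(\frac13-\frac1{18}\theta^2+\frac{19}{1080}\theta^4)\ge0$.

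By continuity we may take $c<\infty$. Write $q=e^{-c}$ and $p=c/(1-q)$. Then $A(c)=pq$, $c+A(c)=p$ and $B(c)=p^2q$. On the diagonal,
\[
\Phi(c,c)=\frac{1+q}{2q(1-q)}\Big(\frac{c^2\cosh c}{\sinh^2c}-\kappa\Big)\le0.
\]

Suppose $c\le3/2$. The derivative $\partial_a\Phi$ is concave in $a$. It equals $c/\sinh c-\kappa/2$ at $a=0$, and $e^c$ times this number at $a=c$. Since $c/\sinh c>0.7>\kappa/2$, it is positive on $[0,c]$. Hence $\Phi(a,c)\le\Phi(c,c)\le0$.

It now suffices to show that $\partial_c\Phi\le0$ when $c\ge\max\{a,3/2\}$, for then $\Phi(a,c)\le\Phi(a,\max\{a,3/2\})\le0$. We have $A'/A=1/c-1/(1-q)\le-1/2$ and $(a+A)q\le pq=A$. So the first term of $\Phi$ has derivative
\[
\frac{a+A}{1+q}\Big(2A'+\frac{(a+A)q}{1+q}\Big)\le0.
\]
The second term has derivative
\[
-\frac q{(1-q)^2}\big(p\,(c+3A(c)-2)-\kappa\big).
\]
The function $c+3A(c)$ is convex. At $c=3/2$ its value exceeds $2.79$ and its derivative exceeds $0.19$. Also $p\ge1.93$ for $c\ge3/2$. Hence $p\,(c+3A(c)-2)>1.5>\kappa$ in this range.
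\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
By Lemma \ref{lem:trunc} we may assume finite support. The vector $Y=(|X_1|,\dots,|X_d|)$ has mass function $f(x)=2^{s(x)}g(x)$, where $s(x)$ counts the non-zero coordinates. Moreover $V(X)=\Var F(Y)$ with $F=-\log g$.

This time we keep part of the curvature in \eqref{eq:bochner}. Let $\sigma_i=2$ if $x_i=0$ and $\sigma_i=1$ otherwise. Then
\[
K_f(x)_{ij}=4^{s(x)}\sigma_i\sigma_jK_g(x)_{ij}+\delta_{ij}\one_{x_i=0}\,f(x)f(x+2e_i).
\]
When $x_i=0$ we have $W_i(x+e_i)=\nabla_iW_i(x+e_i)$. Since $K_g$ is positive semidefinite, \eqref{eq:bochner} implies
\[
\Var F(Y)\ge\sum_i\sum_{x\in D:\,x_i\ge1}\big(f(x)+\one_{x_i=1}f(x+e_i)\big)\big(\nabla_iW_i(x)\big)^2.
\]
By \eqref{eq:dual} and the Cauchy--Schwarz inequality,
\[
V(X)\le\sum_i\sum_{x\in D:\,x_i\ge1}\frac{T_iF(x)^2}{f(x)+\one_{x_i=1}f(x+e_i)}.
\]

It suffices to show that each coordinate line contributes at most $\kappa$ times its mass under $f$. Let $(g_k)$ be the restriction of $g$ to the line, and use the notation of Lemma \ref{lem:line}. There is nothing to prove if $g_1=0$. Otherwise, after cancelling a power of $2$, the required inequality is
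\begin{equation}\label{eq:symline}
\frac{T_1^2}{g_1+g_2}+\sum_{k\ge2:\,g_k>0}\frac{T_k^2}{g_k}\le\kappa\Big(\frac{g_0}2+M_1\Big).
\end{equation}
By homogeneity take $g_1=1$, and write $g_0=e^a$ and $c=c_1$. Then $M_1=1/(1-e^{-c})$. Lemma \ref{lem:line} gives $0\le a\le c_0\le c$, $g_2\ge e^{-c}$ and $0\le T_1=a+T_2\le a+A(c)$. It also bounds the sum in \eqref{eq:symline} by $\sum_{k\ge1}g_kB(c_k)\le M_1B(c)$. So the left side minus the right side is at most $\Phi(a,c)$, and Lemma \ref{lem:calc} finishes the proof.
\end{proof}

\begin{cor}
If in addition $g$ is $M^\natural$-log-concave, then $\Lambda(t)+\kappa d\log t$ is concave on $(0,\infty)$, and
\[
\Pp\big(\pm(I(X)-H(X))\ge s\big)\le\Big(1\pm\frac s{\kappa d}\Big)^{\kappa d}e^{\mp s}
\]
for $s>0$, with $s<\kappa d$ for the lower sign.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:sym} to each $X^{(t)}$ and use \eqref{eq:escort}. The tail bounds follow as in the first part of the proof of Theorem \ref{thm:conc}.
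\end{proof}

\appendix
\section{Lorentzian functions}\label{sec:appendix}

The first lemma is known in the language of polynomials, see \cite{BH,ACDEHW}. We include a direct proof.

\begin{lem}\label{lem:class}
A monotone $M^\natural$-log-concave function is Lorentzian. If $f$ is Lorentzian and $0<t\le1$, then $f^t$ is Lorentzian.
\end{lem}

\begin{proof}
Fix $x$ in the support and write $f_i=f(x+e_i)$ and $f_{ij}=f(x+e_i+e_j)$. The support is downward closed, so the rows of $K_f(x)$ with $f_i=0$ vanish. On the remaining indices, $K_f(x)$ is positive semidefinite exactly when the matrix $G_{ij}=1-f(x)f_{ij}/(f_if_j)$ is.

Let $f$ be $M^\natural$-log-concave. Exchanging $x+e_i+e_j$ with $x$ gives $0\le G_{ij}\le1$. For $k\notin\{i,j\}$, exchanging it with $x+e_k$ gives $f_{ij}f_k\le\max\{f_jf_{ik},f_if_{jk}\}$. This says $G_{ij}\ge\min\{G_{ik},G_{jk}\}$, which is trivial for $k\in\{i,j\}$. So for each $s>0$ the relation $G_{ij}\ge s$ is symmetric and transitive. Its indicator matrix is a sum of all-ones blocks, hence positive semidefinite. Integrating over $s\in(0,1)$ gives $G$.

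Now let $f$ be Lorentzian. Since $G$ is positive semidefinite and $G_{ii}\le1$, all $|G_{ij}|\le1$. The corresponding matrix for $f^t$ has entries
\[
1-(1-G_{ij})^t=\sum_{k\ge1}\Big|\binom tk\Big|\,G_{ij}^k,
\]
and is positive semidefinite by the Schur product theorem.
\end{proof}

\begin{lem}\label{lem:trunc}
Let $f$ be summable, monotone and Lorentzian. Then $f(x)\le Ce^{-\epsilon\max_ix_i}$ for some $C,\epsilon>0$. The restrictions of $f$ to the boxes $\{0,\dots,N\}^d$, extended by zero, are monotone and Lorentzian. After normalization, their entropies, varentropies and sums $\sum f^t$, $t>0$, converge to those of $f$.
\end{lem}

\begin{proof}
Each sequence $k\mapsto f(ke_i)$ is log-concave and summable, so it decays exponentially. By monotonicity $f(x)\le\min_if(x_ie_i)$. This gives the bound, and the convergence statements follow by dominated convergence. Restriction to the box replaces the rows and columns of $K_f(x)$ with $x_i=N$ by zero. Among the other entries it changes only the diagonal ones with $x_i=N-1$, and it does not decrease them.
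\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Aida and D.~Stroock. Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.} 1 (1994).

\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Proc. STOC} (2019).

\bibitem{ACDEHW} F.~Ardila-Mantilla, S.~Cristancho, G.~Denham, C.~Eur, J.~Huh and B.~Wang. Tree metrics and log-concavity for matroids. arXiv:2601.02547.

\bibitem{BM} S.~Bobkov and M.~Madiman. Concentration of the information in data with log-concave distributions. \emph{Ann. Probab.} 39 (2011).

\bibitem{Bor} C.~Borell. Complements of Lyapunov's inequality. \emph{Math. Ann.} 205 (1973).

\bibitem{BCDP} A.-S.~Boudou, P.~Caputo, P.~Dai Pra and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232 (2006).

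\bibitem{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192 (2020).

\bibitem{BLP} P.~Br\"and\'en, J.~Leake and I.~Pak. Lower bounds for contingency tables via Lorentzian polynomials. arXiv:2008.05907.

\bibitem{CP} S.~H.~Chan and I.~Pak. Log-concave poset inequalities. arXiv:2110.10740.

\bibitem{CW} Z.~Chen and S.~Wang. High-dimensional ultra-log-concave distributions. arXiv:2609.23994.

\bibitem{FGR} M.~Fradelizi, L.~Gavalakis and M.~Rapaport. Dimensional discrete entropy power inequalities for log-concave random vectors. Preprint.

\bibitem{FMW} M.~Fradelizi, M.~Madiman and L.~Wang. Optimal concentration of information content for log-concave densities. In \emph{High Dimensional Probability VII}, Birkh\"auser, 2016.

\bibitem{GG} R.~J.~Gardner and P.~Gronchi. A Brunn--Minkowski inequality for the integer lattice. \emph{Trans. Amer. Math. Soc.} 353 (2001).

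\bibitem{IYZ} D.~Iglesias, J.~Yepes Nicol\'as and A.~Zvavitch. Brunn--Minkowski type inequalities for the lattice point enumerator. \emph{Adv. Math.} 370 (2020).

\bibitem{Kla} B.~Klartag. A Berry--Esseen type inequality for convex bodies with an unconditional basis. \emph{Probab. Theory Related Fields} 145 (2009).

\bibitem{MP} J.~Melbourne and G.~Palafox-Castillo. A discrete complement of Lyapunov's inequality and its information theoretic consequences. arXiv:2111.06997.

\bibitem{MT} J.~Melbourne and T.~Tkocz. Reversal of R\'enyi entropy inequalities under log-concavity. \emph{IEEE Trans. Inform. Theory} 67 (2021).

\bibitem{Mur} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{Ngu} V.~H.~Nguyen. Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem. \emph{J. Funct. Anal.} 266 (2014).

\end{thebibliography}

\end{document}
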